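\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\oo}{\otimes}
\newcommand{\bw}{\textstyle\bigwedge}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\dir}{\operatorname{dir}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{extthm}{Theorem on Ext Modules}
\newtheorem*{regthm}{Theorem on Regularity}
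\newtheorem*{splitthm}{Theorem on Splitting}
\newtheorem*{socthm}{Theorem on Socle Degrees}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The module structure of the cohomology of determinantal thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D07, 13D45, 14M12}
\keywords{Determinantal thickenings, Ext modules, local cohomology, regularity}

\begin{abstract}
Let $S$ be the coordinate ring of a space of generic, skew-symmetric or symmetric complex matrices. For all $\GL$-invariant ideals $J\subseteq I$ we determine the modules $H^i_\m(I/J)$, and hence $\Ext^j_S(I/J,S)$, as equivariant $S$-modules, together with the maps induced by inclusions of ideals. For generic matrices this upgrades Raicu's calculation of the characters of $\Ext^j_S(S/I,S)$: each of these modules is a direct sum of explicit multiplicity-free subquotients of equivariant $\mathcal{D}$-modules. For symmetric matrices the answer involves the cohomology of simplicial complexes, and every simplicial complex occurs. As applications, we bound the socle degrees of local cohomology independently of the thickening, and we compute the regularity of large powers and symbolic powers of ideals of symmetric minors.
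\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x_{ij}]$ be the coordinate ring of the space of $m\times n$ matrices, $m\geq n$, let $\m$ be its maximal homogeneous ideal, and let $I_p$ be the ideal of $p\times p$ minors. For each ideal $I$ invariant under $\GL_m\times\GL_n$, Raicu \cite{Rai} decomposed $\Ext^j_S(S/I,S)$ into irreducible representations. Perlman \cite{Per} did the same for skew-symmetric matrices. Their isomorphisms are not $S$-linear. The $S$-module structure was later found for powers of ideals of maximal minors and of sub-maximal Pfaffians by Li and Perlman \cite{LP} (see also Simper \cite{Sim}), using that in those cases $\Ext$ embeds into a simple $\mathcal{D}$-module. For symmetric matrices, Raicu and Weyman \cite[Sections~2.3--2.4]{RW16} treated the factors of a natural filtration, and showed that the resulting spectral sequence does not degenerate. To our knowledge, even the character of $\Ext^j_S(S/I,S)$ was not known for a general invariant ideal in that case. In this article we determine the $S$-module structure for all invariant ideals, in all three families.

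We first give the answer for generic matrices. It is built from the following multiplicity-free modules, whose irreducible components are indexed by their $\GL_n$-weights $\mu$.
\begin{itemize}
\item For $m=n$, the localization $S_{\det}$. Here $\mu$ runs over all dominant weights.
\item For $m>n>s\geq 0$, the simple $\mathcal{D}$-module $D_s=H^{(m-s)(n-s)}_{I_{s+1}}(S)$. Here $\mu$ runs over the dominant weights with $\mu_s\geq s-n$ and $\mu_{s+1}\leq s-m$ \cite{RW14,LR}.
\end{itemize}
Order weights componentwise, and call a set $W$ of weights \defi{convex} if it contains every weight lying between two of its elements. If $D$ is one of the modules above and $W$ is convex, then the components of $D$ indexed by $W$ span a subquotient, denoted $D[W]$.

The components of $S$ are indexed by partitions. If $z$ is a weakly decreasing sequence in $\Z\cup\{\infty\}$, we write $z\in I$ when $I$ contains the component of some partition $x\leq z$. Given $0\leq l<n$, a sequence $\tau=(0\leq\tau_1\leq\cdots\leq\tau_{n-l}=l)$ and a dominant weight $\mu$, put $z_{n+1-i}=\tau_i-m-\mu_{\tau_i+i}$ for $1\leq i\leq n-l$. We define a convex set and an integer by
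\begin{gather*}
W_\tau(I)=\{\mu:\ z_n\geq 0,\ \ (\infty^l,z_{l+1},\dots,z_n)\notin I,\ \ (\infty^{l+1},z_{l+2},\dots,z_n)\in I\},\\
j(\tau)=mn-l^2-2(\tau_1+\cdots+\tau_{n-l}).
\end{gather*}

\begin{extthm}
For every non-zero invariant ideal $I$ there are isomorphisms of graded equivariant $S$-modules
\[
\Ext^j_S(S/I,S)\simeq\bigoplus_{j(\tau)=j}S_{\det}[W_\tau(I)]\quad(m=n),\qquad
\Ext^j_S(S/I,S)\simeq\bigoplus_{\substack{0\leq s\leq\tau_1\\ j(\tau)-s(m-n)=j}}D_s[W_\tau(I)]\quad(m>n).
\]
The minimal generators of a summand are its components of minimal weight, and its socle consists of those of maximal weight. The map induced by an inclusion of ideals preserves the summands. On each summand it is the identity on the components common to source and target, and zero on the others.
\end{extthm}

Forgetting the action of $S$ gives back the characters, kernels and cokernels found in \cite{Rai}, which our proof does not use. For symmetric matrices we record the following numerical consequence of our work.

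\begin{regthm}
Let $I_p$ be the ideal of $p\times p$ minors of the generic symmetric $n\times n$ matrix, with $1\leq p<n$. For $d\geq n-1$ we have
\[
\reg(I_p^d)=pd+\left\lfloor\frac{(p-1)^2}{8}\right\rfloor\qquad\text{and}\qquad\reg(I_p^{(d)})=pd.
\]
In particular, for such $p$ and $d$ the resolution of $I_p^d$ is linear if and only if $p\leq 3$.
\end{regthm}

For generic matrices the constant term is $\lfloor(p-1)^2/4\rfloor$ by \cite{Rai}. We do not claim that the bound on $d$ is sharp. Both theorems come from one formula, which we state for local cohomology; it is equivalent to a formula for $\Ext$ by graded local duality.

\begin{mainthm}
Let $S$ be the coordinate ring of the space of $n\times n$ generic, $2n\times 2n$ skew-symmetric, or $n\times n$ symmetric matrices, and let $J\subseteq I$ be invariant ideals. There are explicit simplicial complexes $\Delta_{\la,U}(I)\subseteq\Delta_{\la,U}(J)$, indexed by weights $\la$ and subsets $U\subseteq\{2,\dots,n\}$, such that
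\[
H^i_\m(I/J)\simeq\bigoplus_U\Big(\bigoplus_\la\widetilde H^{\,i-\|U\|-1}\big(\Delta_{\la,U}(J),\Delta_{\la,U}(I);\C\big)\oo V_\la\Big)
\]
as graded equivariant $S$-modules, naturally in $I$ and $J$. Here $V_\la$ is an irreducible representation, $\|U\|$ is an explicit integer, and the outer sum is a direct sum of $S$-modules. Linear forms act by restriction maps in simplicial cohomology, tensored with non-zero Pieri maps that do not depend on $I$, $J$ or $i$.

For non-square generic matrices and skew-symmetric matrices of odd size, the same holds after modifying $V_\la$ and the cohomological degree by Bott's algorithm.
\end{mainthm}

Some comments will help to locate the precise statements.
\begin{itemize}
\item The complexes are given in Definition~\ref{def:K} and (\ref{eq:Delta}). The full results are Theorems~\ref{thm:main} and~\ref{thm:nonsquare}. They apply to a class of modules larger than that of the quotients $I/J$.
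\item The Pieri maps are characterized up to isomorphism in Corollary~\ref{cor:pieri}, so the formula determines the module completely.
\item For generic and skew-symmetric matrices the complexes have at most one vertex. This explains the absence of cancellation in \cite{Rai,Per}. For symmetric matrices every simplicial complex occurs (Example~\ref{ex:all}).
\end{itemize}

The next two consequences hold for all the spaces in the Main Theorem. In the skew-symmetric case $I_p$ denotes the ideal of $2p\times 2p$ Pfaffians. The first strengthens an injectivity statement of \cite{Rai}.

\begin{splitthm}
For each non-zero invariant ideal $I$ and all $p,j$, the natural map $\Ext^j_S(S/(I:I_p^\infty),S)\to\Ext^j_S(S/I,S)$ is a split injection of $S$-modules.
\end{splitthm}

\begin{socthm}
For all invariant ideals $J\subseteq I$ and all $i$, the socle of $H^i_\m(I/J)$ lies in degrees $\geq-\dim S$ for generic and skew-symmetric matrices, and in degrees $\geq-n^2$ for symmetric $n\times n$ matrices.
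\end{socthm}

Zhang \cite{Zha} asked whether the socle degrees of $H^i_\m(S/I^d)$ are bounded below by a linear function of $d$. This was proved in \cite{LP} for maximal minors and sub-maximal Pfaffians, and the last theorem settles it for all ideals of minors and Pfaffians.

Our formula is an analogue of those of Hochster and Takayama for monomial ideals \cite{Tak}. We view equivariant modules as representations of a quiver, as is done for homogeneous bundles in \cite{OR}. The geometric input is the Bott calculation for the modules $J_{y,l}$, due to Raicu and Weyman \cite{RW14,RW16}. The new step is to read that calculation as a calculation of Bass numbers in a category of poset representations. The resulting minimal complexes are so rigid that their differentials and the action of $S$ are forced up to scalars, and we then show that none of the scalars vanish.

\subsection*{Organization}
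Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:complex} constructs the minimal complexes for square matrices, and Section~\ref{sec:scalars} determines their scalars. Section~\ref{sec:nonsquare} treats non-square matrices and derives the theorems on $\Ext$ modules, splitting and socle degrees. Regularity is computed in Section~\ref{sec:reg}, and Section~\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant ideals}\label{subsec:ideals}
We write $S=\Sym V$ and $N=\dim V$, with $V$ as in the table. The group $G$ is $\GL(F)\times\GL(F')$ in the first row and $\GL(F)$ in the other two.
\[
\begin{array}{l|l|l|c|c|l}
 & V & \text{dimensions} & a & b & V_\la\\ \hline
\text{generic} & F\oo F' & \dim F=m\geq n=\dim F' & 2 & m-n & S_\la F\oo S_\la F'\\
\text{skew} & \bw^2F & \dim F=2n\text{ or }2n+1 & 4 & 0\text{ or }2 & S_{(\la_1,\la_1,\dots,\la_n,\la_n)}F\\
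\text{symmetric} & \Sym^2F & \dim F=n & 1 & 0 & S_{2\la}F
\end{array}
\]
Let $\cP$ be the set of weakly decreasing sequences in $\Z^n$, ordered componentwise, and let $|x|=\sum x_i$. Partitions are the elements of $\cP$ with $x_n\geq0$. We have $S=\bigoplus V_x$, summed over partitions, with $V_x$ in degree $|x|$. By \cite{DEP,Abe,ADF},
\begin{equation}\label{eq:DEP}
S\cdot V_x=\bigoplus_{y\geq x}V_y.
\end{equation}
We keep the notation $z\in I$ from the Introduction, and we let $I_p=S\cdot V_{(1^p)}$.

\emph{From here until Section~\ref{sec:nonsquare} we assume that $b=0$.} Then $V_{(1^n)}$ is spanned by the determinant or the Pfaffian, which we denote by $\det$. We have $S_{\det}=\bigoplus_{x\in\cP}V_x$, and (\ref{eq:DEP}) holds for all $x\in\cP$.

Let $\Lambda=\cP$ if $a\neq1$, and let $\Lambda$ be the set of weakly decreasing sequences in $(\frac12\Z)^n$ if $a=1$. For $\la\in\Lambda$ the representation $V_\la$ is placed in degree $|\la|$. We always write
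\[
\rho_i=\tfrac a2(n-i),\qquad\xi=\la+\rho,
\]
and $e_1,\dots,e_n$ is the standard basis of $\Z^n$. By Pieri's rule, $V\oo V_\la$ is multiplicity-free. For $\mu\in\Lambda$, it contains $V_\mu$ if and only if $\mu=\la+e_i$, or $a=1$ and $\mu=\la+\frac12(e_i+e_j)$ with $i\neq j$, and moreover
\begin{equation}\label{eq:interlace}
\mu_k\leq\la_{k-1}\quad\text{for }k=2,\dots,n.
\end{equation}
For $\mu=\la+e_i\in\Lambda$, condition (\ref{eq:interlace}) is automatic.

\subsection{Pieri systems}

\begin{lemma}\label{lem:casimir}
Let $i\neq j$ and suppose that $\la$, $\la+e_i$ and $\la+e_i+e_j$ lie in $\Lambda$. Let
\[
\pi:V\oo V\oo V_\la\longrightarrow V\oo V_{\la+e_i}\longrightarrow V_{\la+e_i+e_j}
\]
be obtained by composing two non-zero Pieri maps. Then $\pi$ is non-zero on $\bw^2V\oo V_\la$ in each of the following cases:
\begin{enumerate}
\item $\la+e_j\in\Lambda$;
\item $a=1$, $j=i+1$ and $\la_i-\la_{i+1}=\frac12$.
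\end{enumerate}
\end{lemma}

\begin{proof}
Suitably normalized, the Casimir element $\kappa$ acts on $V_\la$ by $\sum_k\la_k(\la_k+2\rho_k)+\beta|\la|$ for a constant $\beta$. On a tensor product of two representations let $\Theta=\frac12(\kappa-\kappa\oo1-1\oo\kappa)$. Then $\Theta$ acts on $V_{\la+e_i}\subseteq V\oo V_\la$ by $\xi_i-\rho_1$. In particular its eigenvalues on $\Sym^2V=V_{2e_1}\oplus V_{e_1+e_2}$ are $1$ and $-a/2$. Using subscripts for the tensor factors,
\[
\pi\Theta_{23}=(\xi_i-\rho_1)\pi,\qquad\pi(\Theta_{12}+\Theta_{13})=(\xi_j-\rho_1)\pi.
\]
Suppose that $\pi$ vanishes on $\bw^2V\oo V_\la$. Then it is symmetric in the first two factors, so $\pi\Theta_{13}=(\xi_i-\rho_1)\pi$ and $\pi\Theta_{12}=(\xi_j-\xi_i)\pi$. As $\pi$ is surjective, we get $\xi_j-\xi_i\in\{1,-a/2\}$. However $|\xi_j-\xi_i|\geq1+a/2$ in case (1), and $\xi_j-\xi_i=-1$ in case (2).
\end{proof}

A \defi{class} is the intersection of $\Lambda$ with a coset of $\Z^n$. Each class is a translate of $\cP$. Let $L$ be a convex sublattice of a class. An \defi{edge} of $L$ is a pair $\la,\la+e_i$ in $L$. A \defi{square} is a quadruple $\la,\la+e_i,\la+e_j,\la+e_i+e_j$ in $L$ with $i\neq j$. A family of equivariant maps $\pi_{\la,i}:V\oo V_\la\to V_{\la+e_i}$, indexed by the edges, is \defi{commutative} if for each square
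\begin{equation}\label{eq:square}
\pi_{\la+e_i,j}\circ(1\oo\pi_{\la,i})+\pi_{\la+e_j,i}\circ(1\oo\pi_{\la,j})\quad\text{vanishes on }\bw^2V\oo V_\la.
\end{equation}
It is a \defi{Pieri system} if in addition all the maps are non-zero. By (\ref{eq:DEP}), multiplication in $S_{\det}$ gives a Pieri system on $\cP$.

\begin{corollary}\label{cor:pieri}
\begin{enumerate}
\item If the maps of a commutative family are non-zero along one saturated chain from $\la$ to $\mu$, then they are non-zero along all such chains.
\item Any two Pieri systems on $L$ differ by rescaling the spaces $V_\la$.
\end{enumerate}
\end{corollary}

\begin{proof}
Saturated chains from $\la$ to $\mu$ are standard tableaux of a skew shape. Any two are therefore connected by moves that replace two sides of a square by the other two. By Lemma~\ref{lem:casimir}, one term in (\ref{eq:square}) is zero if and only if the other is, which gives (1).

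For (2), consider the ratios of the two systems on the edges. By the same lemma their products along the two paths around a square agree. So the product $r(\la,\mu)$ along a saturated chain depends only on the endpoints. Fix $\la^0\in L$ and let $\phi(\la)=r(\la^0,\nu)/r(\la,\nu)$ for any $\nu\geq\la^0,\la$ in $L$. Then $r(\la,\mu)=\phi(\mu)/\phi(\la)$.
\end{proof}

\subsection{Diagrams}\label{subsec:diagrams}
A \defi{diagram} $A$ is a functor from the poset $\cP$ to vector spaces. We refer to the maps $A_x\to A_y$, $x\leq y$, as \defi{structure maps}. A diagram determines an equivariant $S$-module
\[
M(A)=\bigoplus_{x\in\cP}A_x\oo V_x,\qquad g\cdot(\alpha\oo f)=\sum_{y\geq x}\alpha_y\oo(gf)_y .
\]
Here $g\in S$, $\alpha_y$ is the image of $\alpha\in A_x$ in $A_y$, and $(gf)_y$ is the $V_y$-component of $gf\in S_{\det}$. The functor $M$ is exact, and it preserves finite generation by (\ref{eq:DEP}).

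For a convex set $\Omega\subseteq\cP$, let $\C_\Omega$ be the diagram equal to $\C$ on $\Omega$ and to $0$ elsewhere, with identity maps inside $\Omega$. Then $M(\C_\Omega)=S_{\det}[\Omega]$. Every quotient $I/J$ of invariant ideals has this form, and we denote the corresponding diagram by $I/J$ as well.

An \defi{extended weight} is a weakly decreasing sequence $z$ in $(\Z\cup\{\infty\})^n$. We put $A_z=\varinjlim_{x\leq z}A_x$ and $E_z=\C_{\{x\leq z\}}$. Then $\Hom(A,E_z)=(A_z)^*$, so $E_z$ is injective. Moreover
\begin{equation}\label{eq:HomE}
\Hom(E_w,E_z)=\C\ \text{ if }z\leq w,\qquad\Hom(E_w,E_z)=0\ \text{ otherwise.}
\end{equation}
In particular $E_z$ is indecomposable. For $y\in\cP$ with $y_1=\cdots=y_l$, we let
\[
J_{y,l}=\C_\Omega,\qquad\Omega=\{x\geq y:x_i=y_i\text{ for }i>l\}.
\]
If $z$ has exactly $l$ infinite entries and $c\gg0$, we write $J_z(c)=J_{y,l}$ for $y=(c^l,z_{l+1},\dots,z_n)$. These diagrams form a descending chain of subdiagrams of $E_z$. Every non-zero subdiagram of $E_z$ contains one of them.

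\begin{lemma}\label{lem:inj}
Every injective diagram is a direct sum of diagrams $E_z$.
\end{lemma}

\begin{proof}
By Dickson's lemma the generators $\C_{\{y\geq x\}}$ are noetherian, so the category of diagrams is locally noetherian. Injectives are therefore direct sums of indecomposable injectives \cite[Chapter~IV]{Gab}. Since $E_z$ is the injective hull of $J_z(c)$, it suffices to show that every non-zero diagram $A$ contains some $J_z(c)$.

Take $0\neq\alpha\in A_x$. By Zorn's lemma there is a maximal extended weight $z\geq x$ such that $\alpha_y\neq0$ whenever $x\leq y\leq z$. Let $l$ be the number of its infinite entries, and let $y=(c^l,z_{l+1},\dots,z_n)$ with $c\gg0$. By maximality, $\alpha_{y+e_i}=0$ for each $i>l$ with $y+e_i\in\cP$. Hence $\alpha_y$ generates a copy of $J_z(c)$.
\end{proof}

\subsection{Local cohomology of the modules $M(J_{y,l})$}
We use Bott's theorem in the form \cite[Cor.~4.1.9]{Wey}, together with the following standard instance of the translation principle.

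\begin{lemma}\label{lem:translation}
Let $\mathcal E,\mathcal E'$ be irreducible $G$-homogeneous bundles on a product of Grassmannians. Suppose that $H^k(\mathcal E)$ and $H^k(\mathcal E')$ are non-zero, with highest weights $\alpha$ and $\alpha'$, and that $\alpha'-\alpha$ is an extremal weight of $V$. Then an equivariant surjection $V\oo\mathcal E\to\mathcal E'$ induces a surjection on $H^k$.
\end{lemma}

\begin{proof}
Let $\theta$ be the highest weight of $\mathcal E$, and let $\delta$ be the half-sum of the positive roots. The composition factors of $V\oo\mathcal E$ have highest weights $\theta+\gamma$ for weights $\gamma$ of $V$, each occurring at most once. Suppose that such a factor has cohomology of highest weight $\alpha'$. Then $w(\gamma)=\alpha'+\delta-w(\theta+\delta)$ for some $w$ in the Weyl group. Since $\theta+\delta$ is conjugate to $\alpha+\delta$, the right side has length at least that of $\alpha'-\alpha$, with equality only if $w(\theta+\delta)=\alpha+\delta$. The length of $\gamma$ is at most that of $\alpha'-\alpha$. So equality holds, and this determines $w$ and $\gamma$. Thus $\mathcal E'$ is the only such factor, and the cohomology of the kernel has no component of highest weight $\alpha'$.
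\end{proof}

For a subset $U=\{u_1<\cdots<u_l\}$ of $[n]=\{1,\dots,n\}$, with complement $\{t_1<\cdots<t_{n-l}\}$, define
\[
\|U\|=\sum_{u\in U}\big(a(u-1)+1\big).
\]
Let $\Lambda_U=\Lambda$ if $a\neq1$. If $a=1$, let $\Lambda_U$ be the class of weights satisfying
\begin{equation}\label{eq:parity}
2\la_i\equiv\#\{u\in U:u\geq2\lceil i/2\rceil\}\pmod 2\qquad\text{for all }i.
\end{equation}
For $\la\in\Lambda_U$ we define an extended weight $z(\la,U)$ by
\begin{equation}\label{eq:z}
z(\la,U)+\rho=(\infty^l,\xi_{t_1},\dots,\xi_{t_{n-l}}).
\end{equation}
Explicitly, $z(\la,U)_{l+k}=\la_{t_k}+\frac a2\#\{u\in U:u>t_k\}$. For fixed $\la$, the weight $z(\la,U)$ determines $U$.

\begin{proposition}[compare {\cite{RW14,RW16}}]\label{prop:bott}
Let $y_1=\cdots=y_l=c$. The representation $H^i_\m(M(J_{y,l}))$ is the direct sum of the $V_\la$, $\la\in\Lambda$, for which there is a set $U$ satisfying
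\[
\la\in\Lambda_U,\qquad\|U\|=i,\qquad z(\la,U)=(\infty^l,y_{l+1},\dots,y_n),
\]
and, if $l>0$, also $\la_{u_1}-\frac a2(u_1-1)\leq c-1-\frac a2(l-1)$.
\end{proposition}

\begin{proof}
Let $\GG$ parametrize pairs of rank $l$ quotients of $F$ and $F'$ if $a=2$, rank $2l$ quotients of $F$ if $a=4$, and rank $l$ quotients of $F$ if $a=1$. Applying the construction of $V$ to the tautological quotients gives a quotient bundle $\mathcal V$ of $V\oo\mathcal O_\GG$, of rank $r=l+al(l-1)/2$. Let $\mathcal E_x$ be the irreducible bundle having weight $(x_1,\dots,x_l)$ on the quotients and $(x_{l+1},\dots,x_n)$ on the sub-bundles, with the conventions of the table.

The sheaf $\mathcal J=\mathcal E_y\oo\Sym\mathcal V$ is the sum of the $\mathcal E_x$ for $x$ in the support of $J_{y,l}$. It has no higher cohomology, and $H^0(\mathcal E_x)=V_x$. By (\ref{eq:DEP}) in rank $l$ and Lemma~\ref{lem:translation}, multiplication on $H^0(\mathcal J)$ is a Pieri system. Hence $H^0(\mathcal J)\simeq M(J_{y,l})$ by Corollary~\ref{cor:pieri}.

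The ideal $\m$ cuts out the zero section in the spectrum of $\Sym\mathcal V$, so
\[
H^i_\m(M(J_{y,l}))=H^{i-r}\big(\GG,\mathcal E_y\oo\det\mathcal V^*\oo\Sym\mathcal V^*\big).
\]
The bundle on the right is the sum of the $\mathcal E_x$ such that $x_i=y_i$ for $i>l$, and $x_1\geq\cdots\geq x_l$ lie in $c-1-\frac a2(l-1)-\Z_{\geq0}$.

In each of the three cases, Bott's theorem says that $\mathcal E_x$ has cohomology if and only if the entries of $x+\rho$ are at mutual distance at least $a/2$. Sorting them then gives $\la+\rho$ for some $\la\in\Lambda$. If the first $l$ entries move to the positions in $U$, then the cohomology is $V_\la$, in degree $a\sum_k(u_k-k)=\|U\|-r$. Conversely, $\la$ and $U$ determine $x$: its last $n-l$ entries are those in (\ref{eq:z}), and $x_k=\la_{u_k}-\frac a2(u_k-k)$ for $k\leq l$.

It remains to consider integrality, which is automatic unless $a=1$. In that case put $n_i=\#\{u\in U:u>i\}$. The conditions are $2\la_i\equiv n_i$ for $i\notin U$ and $2\la_i\equiv n_i+i-1$ for $i\in U$, modulo $2$. Together they are equivalent to (\ref{eq:parity}).
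\end{proof}

\section{A minimal complex for local cohomology}\label{sec:complex}

We start with the precise form of the Main Theorem for square matrices.

\begin{definition}\label{def:K}
If $a\neq1$, a \defi{base} is any subset $U\subseteq\{2,\dots,n\}$, and we put $\dir(U)=\{0\}$. If $a=1$, a base is a subset $U\subseteq\{2,\dots,n\}$ such that $2k+1\in U$ implies $2k\in U$, and we put
\[
\dir(U)=\{0\}\cup\{k:\ 2k<n,\ 2k\in U,\ 2k+1\notin U\}.
\]
For $\sigma\subseteq\dir(U)$, form $U^\sigma$ from $U$ by adjoining $1$ if $0\in\sigma$, and replacing $2k$ by $2k+1$ for each positive $k\in\sigma$.

Every subset of $[n]$ is of the form $U^\sigma$ in a unique way. We have $\|U^\sigma\|=\|U\|+|\sigma|$ and $\Lambda_{U^\sigma}=\Lambda_U$, and $z(\la,U^\sigma)$ increases with $\la$ and with $\sigma$. For a base $U$, a weight $\la\in\Lambda_U$ and a diagram $A$, define a complex by
\[
K^i_{\la,U}(A)=\bigoplus_{\substack{\sigma\subseteq\dir(U)\\ \|U\|+|\sigma|=i}}A_{z(\la,U^\sigma)}.
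\]
The component of its differential from $\sigma$ to $\sigma\cup\{k\}$ is $(-1)^{\#\{k'\in\sigma:\,k'<k\}}$ times the structure map. For $\la\leq\mu$ in $\Lambda_U$, the structure maps define a chain map $K_{\la,U}(A)\to K_{\mu,U}(A)$.
\end{definition}

\begin{theorem}\label{thm:main}
For each base $U$ there is a Pieri system $\pi^U$ on $\Lambda_U$ with the following property. For all finitely generated diagrams $A$ there is an isomorphism of graded equivariant $S$-modules, natural in $A$,
\[
H^i_\m(M(A))\simeq\bigoplus_{U\text{ a base}}\ \bigoplus_{\la\in\Lambda_U}H^i(K_{\la,U}(A))\oo V_\la .
\]
On the right, $v\in V$ acts by $v\cdot(h\oo f)=\sum_jh_j\oo\pi^U_{\la,j}(v\oo f)$. The sum is over the edges $\la,\la+e_j$, and $h_j$ is the image of $h$ in $H^i(K_{\la+e_j,U}(A))$.
\end{theorem}

By Corollary~\ref{cor:pieri}, any Pieri system on $\Lambda_U$ can be used. If $a\neq1$ we take that of $S_{\det}$. For an invariant ideal $I$, consider the simplicial complex
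\begin{equation}\label{eq:Delta}
\Delta_{\la,U}(I)=\{\sigma\subseteq\dir(U):z(\la,U^\sigma)\notin I\}.
\end{equation}
Then $K_{\la,U}(I/J)$ is the reduced cochain complex of the pair $(\Delta_{\la,U}(J),\Delta_{\la,U}(I))$, shifted by $\|U\|+1$. This gives the statement in the Introduction.

In the rest of this section we prove Theorem~\ref{thm:main} up to unknown scalars. For an equivariant module $H$ write $H_\la=\Hom_G(V_\la,H)$. Fix a projection $p_{\la\mu}:V\oo V_\la\to V_\mu$ whenever one exists. If all components of $H$ are of the form $V_\la$, then multiplication by $V$ on $H=\bigoplus H_\la\oo V_\la$ is $\sum h_{\la\mu}\oo p_{\la\mu}$ for unique maps $h_{\la\mu}:H_\la\to H_\mu$.

We call a map between direct sums of spaces $A_z$, defined for all $A$, \defi{scalar} if each component $A_z\to A_w$ is a multiple, independent of $A$, of the structure map. In particular the component is zero unless $z\leq w$.

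\begin{proposition}\label{prop:minimal}
Let $A$ be finitely generated. All irreducible components of $H^i_\m(M(A))$ are of the form $V_\la$, $\la\in\Lambda$. There are complexes $C_\la(A)$ with scalar differentials and terms
\[
C^i_\la(A)=\bigoplus_{U\subseteq[n]:\ \|U\|=i,\ \la\in\Lambda_U}A_{z(\la,U)},
\]
such that $H^i_\m(M(A))_\la\simeq H^i(C_\la(A))$ naturally in $A$. The maps $h_{\la\mu}$ are induced by scalar chain maps $C_\la(A)\to C_\mu(A)$.
\end{proposition}

\begin{proof}
Let $\omega=S\oo\det V$, and let $W$ be a finite-dimensional representation. The Koszul complex $S\oo\bw^\bullet V\oo M(A)$ is a free resolution of $M(A)$, functorial in $A$. Taking equivariant $S$-linear maps to $W\oo\omega$ gives a complex with terms
\[
\Hom_G\big(\bw^jV\oo M(A),W\oo\omega\big)=\Hom(A,Q^j(W)),
\]
where
\[
Q^j(W)=\prod_{x\in\cP}E_x\oo\Hom_G\big(\bw^jV\oo V_x,W\oo\omega\big).
\]
By Yoneda's lemma, $Q^\bullet(W)$ is a bounded complex of injective diagrams. By graded local duality, for finitely generated $A$ we have
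\begin{equation}\label{eq:duality}
H^j\Hom(A,Q^\bullet(W))=\Hom_G\big(W,H^{N-j}_\m(M(A))\big)^*.
\end{equation}
The section $V_\mu\to V\oo V_\la$ of $p_{\la\mu}$ gives an $S$-linear map $V_\mu\oo\omega\to V_\la\oo\omega$. It yields a chain map $Q^\bullet(V_\mu)\to Q^\bullet(V_\la)$, which induces the dual of $h_{\la\mu}$.

A complex of injectives is homotopy equivalent to a minimal one, that is, one in which the kernel of each differential is an essential subobject \cite[Appendix~B]{Kra}. Replace $Q^\bullet(W)$ by a minimal complex, and transport the chain maps along the equivalences. By Lemma~\ref{lem:inj}, $Q^j(W)$ is a direct sum of diagrams $E_z$. We now find their multiplicities.

Fix $z$, with $l$ infinite entries. The space $\varinjlim_c\Hom(J_z(c),E_w)$ is $\C$ if $w=z$, and $0$ otherwise. As $J_z(c)$ is noetherian, the multiplicity of $E_z$ in $Q^j(W)$ is the dimension of $\varinjlim_c\Hom(J_z(c),Q^j(W))$. The differential vanishes on this limit. Indeed, given $f:J_z(c)\to Q^j(W)$, the preimage of the kernel of the differential is non-zero by minimality, so it contains some $J_z(c')$. By (\ref{eq:duality}), the multiplicity is thus the dimension of
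\[
\varinjlim_c\ \Hom_G\big(W,H^{N-j}_\m(M(J_z(c)))\big)^*.
\]
Take $W$ irreducible. By Proposition~\ref{prop:bott} the limit is zero unless $W=V_\la$ with $\la\in\Lambda$. If $l=0$ the system is constant. If $l>0$, then $J_z(c)/J_z(c+1)=J_{y,l-1}$ with $y_l=c$. For $c\gg0$ its local cohomology does not contain $V_\la$, so the transition maps are isomorphisms. The inequality in Proposition~\ref{prop:bott} also holds for $c\gg0$. Therefore
\[
Q^{N-i}(V_\la)=\bigoplus_{\|U\|=i,\ \la\in\Lambda_U}E_{z(\la,U)}.
\]
Put $C^i_\la(A)=\Hom(A,Q^{N-i}(V_\la))^*$. The spaces $A_z$ are finite-dimensional, so this complex has the stated terms. All the maps are scalar by (\ref{eq:HomE}).
\end{proof}

The rigidity of these complexes comes from the next lemma.

\begin{lemma}\label{lem:order}
Suppose that $\la\in\Lambda_U$ and $\mu\in\Lambda_{U'}$ satisfy (\ref{eq:interlace}), and that $z(\la,U)\leq z(\mu,U')$. Then $\|U\|\leq\|U'\|$, with equality only if $U=U'$. If $\|U'\|=\|U\|+1$, then either $U'=U\cup\{1\}$, or $a=1$ and $U'$ is obtained from $U$ by replacing an element $u$ by $u+1$.
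\end{lemma}

\begin{proof}
Let $T,T'$ be the complements of $U,U'$, and let $\eta=\mu+\rho$. By (\ref{eq:z}) we have $|T'|\leq|T|$, and $\xi_t\leq\eta_{t'}$ when $t,t'$ are the $k$-th largest elements of $T,T'$. Since (\ref{eq:interlace}) gives $\eta_{t+1}<\xi_t$, this forces $t'\leq t$. So $T'$ is obtained from $T$ by deleting some elements and lowering others. Deleting $t$ raises $\|U\|$ by $a(t-1)+1$, and lowering an element by one raises it by $a$. Both assertions follow.
\end{proof}

\begin{corollary}\label{cor:shape}
\begin{enumerate}
\item The differential of $C_\la$ can have non-zero components only from $U^\sigma$ to $U^{\sigma\cup\{k\}}$, where $U$ is a base and $k\in\dir(U)\setminus\sigma$.
\item The chain map $C_\la\to C_\mu$ is zero unless $\mu=\la+e_j$. In that case it sends the summand indexed by $U$ to the summand indexed by $U$, by a scalar $h_{\la,j}(U)$.
\end{enumerate}
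\end{corollary}

\begin{proof}
For (1), apply Lemma~\ref{lem:order} with $\mu=\la$. Note that if $a=1$, replacing $u$ by $u+1$ preserves the class (\ref{eq:parity}) only when $u$ is even. For (2), Pieri's rule gives (\ref{eq:interlace}), so the chain map can only connect summands with the same $U$. This requires $\la$ and $\mu$ to lie in the same class.
\end{proof}

\section{Non-vanishing of the scalars}\label{sec:scalars}

We determine the scalars in Corollary~\ref{cor:shape} by evaluating on small diagrams. Let $z\leq w$ be extended weights, both with exactly $l$ infinite entries. For $c\gg0$ put
\[
A[z,w]=\C_\Omega,\qquad\Omega=\{x\in\cP:(c^l,z_{l+1},\dots,z_n)\leq x\leq w\}.
\]
This diagram is finitely generated. Given finitely many extended weights $v$, we can choose $c$ so that $A[z,w]_v$ is $\C$ if $z\leq v\leq w$, and $0$ otherwise. We always choose $c$ in this way.

For any $U\subseteq[n]$ and any edge of $\Lambda_U$, define $\pi^U_{\la,j}=h_{\la,j}(U)\,p_{\la,\la+e_j}$.

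\begin{proposition}\label{prop:arrows}
For each $U\subseteq[n]$, the maps $\pi^U_{\la,j}$ form a Pieri system on $\Lambda_U$.
\end{proposition}

\begin{proof}
Suppose that $\la\leq\mu$ lie in $\Lambda_U$ and satisfy (\ref{eq:interlace}). Let
\[
A=A[z(\la,U),z(\mu,U)],\qquad H=H^{\|U\|}_\m(M(A)).
\]
If $\la\leq\nu\leq\mu$, then both pairs $(\la,\nu)$ and $(\nu,\mu)$ satisfy (\ref{eq:interlace}). By Lemma~\ref{lem:order}, the only summand of $C_\nu(A)$ that can be non-zero is the one indexed by $U$. Hence for such $\nu$ the space $H_\nu$ is $\C$ if $\nu\in\Lambda_U$, and $0$ otherwise. Multiplication between these components of $H$ is given by $\pi^U$.

For a square we may take $\mu=\la+e_i+e_j$. As $H$ is an $S$-module, (\ref{eq:square}) follows. So the family $\pi^U$ is commutative.

Call $\la\in\Lambda_U$ \defi{deep} if $\la_{k-1}-\la_k\geq1$ for all $k$. In that case we may take $\mu=\la+(1^n)$. Define a diagram $A'$ by $A'_x=A_{x+(1^n)}$. Multiplication by $\det$ on $M(A)$ is the composite
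\[
V_{(1^n)}\oo M(A)\longrightarrow V_{(1^n)}\oo M(A')\simeq M(A),
\]
where the first map comes from the structure maps $A\to A'$. Since $z(\la,U')+(1^n)=z(\mu,U')$ for all $U'$, the map $C_\la(A)\to C_\la(A')$ is the isomorphism $A_{z(\la,U)}\to A_{z(\mu,U)}$. So $\det$ acts non-trivially from the $V_\la$-component of $H$ to its $V_\mu$-component. As $\det$ is a polynomial in the linear forms, $\pi^U$ is non-zero along some saturated chain from $\la$ to $\mu$. By Corollary~\ref{cor:pieri} it is non-zero along all of them. In particular, $\pi^U$ is non-zero on every edge that starts at a deep weight.

Finally, an arbitrary edge lies on a saturated chain from a deep weight $\la$ to a deep weight $\la'$. The deep weights form a translate of $\cP$, so $\la$ and $\la'$ are also joined by a saturated chain of deep weights. The maps $\pi^U$ are non-zero along the second chain, hence along the first by Corollary~\ref{cor:pieri}.
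\end{proof}

\begin{proposition}\label{prop:diff}
All components of the differential allowed by Corollary~\ref{cor:shape}(1) are non-zero.
\end{proposition}

\begin{proof}
{\bf Case 1: the component from $U$ to $U\cup\{1\}$, where $1\notin U$.} Let $l=|U|$ and $z=z(\la,U)$, and put $c=z_{l+1}=\la_1+al/2$. Take $A=J_{y,l+1}$ with $y=(c^{l+1},z_{l+2},\dots,z_n)$. Then $A_w\neq0$ if and only if $w_{l+1}\geq c$ and $w_i=z_i$ for $i>l+1$. By (\ref{eq:z}), the non-zero summands of $C_\la(A)$ are those indexed by $U$ and $U\cup\{1\}$.

In Proposition~\ref{prop:bott} applied to $J_{y,l+1}$, the only set that could produce $V_\la$ is $U\cup\{1\}$. The required inequality $\la_1\leq c-1-al/2$ fails. So $C_\la(A)$ is exact, and the component is non-zero.

{\bf Case 2: $a=1$, and $U'$ is obtained from $U$ by replacing an even $i$ by $i+1$.} The scalars $h_{\la,j}(U)$ and $h_{\la,j}(U')$ are non-zero, and they are components of chain maps. So the component from $U$ to $U'$ vanishes either for all $\la\in\Lambda_U$ or for none. By (\ref{eq:parity}) we can choose $\la\in\Lambda_U$ with $\la_i-\la_{i+1}=\frac12$ and $\la_{i-1}-\la_i\geq1$. Put $\nu=\la+e_i$ and $\mu=\nu+e_{i+1}$. Since $\xi_{i+1}+1=\xi_i$, we have
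\[
z(\nu,U)=z(\la,U),\qquad z(\mu,U)=z(\la,U').
\]
Let $A=A[z(\la,U),z(\la,U')]$. Apply Lemma~\ref{lem:order} to the pairs $(\la,\la)$, $(\la,\nu)$, $(\nu,\mu)$ and $(\mu,\mu)$. It shows that $C_\la(A)$ has exactly two non-zero summands, indexed by $U$ and $U'$, and that each of $C_\nu(A)$ and $C_\mu(A)$ has exactly one, indexed by $U$.

Suppose that the differential of $C_\la(A)$ is zero. Then $H=H^{\|U\|}_\m(M(A))$ contains each of $V_\la,V_\nu,V_\mu$ once, and the multiplications $V\oo V_\la\to V_\nu$ and $V\oo V_\nu\to V_\mu$ are non-zero. The only other weight through which $V\oo V\oo V_\la$ can reach $V_\mu$ is $\la+\frac12(e_i+e_{i+1})$, and it contributes nothing by Corollary~\ref{cor:shape}(2). Since $H$ is an $S$-module, the composite through $V_\nu$ must vanish on $\bw^2V\oo V_\la$. This contradicts Lemma~\ref{lem:casimir}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
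By Corollary~\ref{cor:shape}, $C_\la$ is a direct sum of subcomplexes, one for each base $U$ with $\la\in\Lambda_U$. Each has the same terms as $K_{\la,U}$, indexed by the vertices $\sigma$ of a cube. The scalars on the edges of the cube are non-zero by Proposition~\ref{prop:diff}. They anticommute around each two-dimensional face, since the differential squares to zero. A cube is simply connected, so after rescaling the summands these scalars become the signs in Definition~\ref{def:K}. Thus $C_\la=\bigoplus_UK_{\la,U}$.

Compatibility of the chain maps with the differentials now forces $h_{\la,j}(U^\sigma)=h_{\la,j}(U)$ for all $\sigma$. Hence multiplication by $V$ has the stated form, and $\pi^U$ is a Pieri system by Proposition~\ref{prop:arrows}.
\end{proof}

\section{Non-square matrices and $\Ext$ modules}\label{sec:nonsquare}

Assume now that $b>0$. We reduce to the square case using a Grassmannian, as in \cite{LP}. The definitions of $M(A)$ and $K_{\la,U}(A)$ still make sense for diagrams $A$ supported on partitions.

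Let $\GG$ be the Grassmannian of quotients $\mathcal Q$ of $F$, of rank $n$ in the generic case and of rank $2n$ in the skew-symmetric case. Replacing $F$ by $\mathcal Q$ gives a bundle of spaces of square matrices. We obtain sheaves $\mathcal S$, $\mathcal S_{\det}$, $\mathcal V_\la$ and $\mathcal M(A)$ on $\GG$. For $0\leq s\leq n$ let
\[
\Lambda^s=\{\la\in\cP:\ \xi_{n-s}\geq0,\ \xi_{n-s+1}\leq-b-1\},
\]
where a condition is omitted if its index is outside $[n]$. By Bott's theorem, $\mathcal V_\la$ has cohomology if and only if $\la$ lies in some $\Lambda^s$. The cohomology is then an irreducible representation $V^s_\la$ in degree $bs$, and these representations are pairwise non-isomorphic. Consider the $S$-module
\[
B_s=H^{bs}(\GG,\mathcal S_{\det})=\bigoplus_{\la\in\Lambda^s}V^s_\la .
\]
Its multiplication maps $\pi^s_{\la,j}:V\oo V^s_\la\to V^s_{\la+e_j}$ are non-zero on all edges of $\Lambda^s$. This follows from Lemma~\ref{lem:translation}, whose proof does not use $b=0$; see also \cite{LP}.

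\begin{theorem}\label{thm:nonsquare}
Let $b>0$, and let $A$ be a finitely generated diagram supported on partitions. There is an isomorphism of graded equivariant $S$-modules, natural in $A$,
\[
H^i_\m(M(A))\simeq\bigoplus_{s=0}^n\ \bigoplus_{U\subseteq\{2,\dots,n\}}\ \bigoplus_{\la\in\Lambda^s}H^{i-bs}(K_{\la,U}(A))\oo V^s_\la .
\]
Here $V$ acts as in Theorem~\ref{thm:main}, with $\pi^s$ in place of $\pi^U$.
\end{theorem}

\begin{proof}
We have $H^0(\GG,\mathcal M(A))=M(A)$, and the higher cohomology vanishes. So there is a spectral sequence of equivariant $S$-modules
\[
H^p\big(\GG,\mathcal H^q_\m(\mathcal M(A))\big)\Longrightarrow H^{p+q}_\m(M(A)).
\]
Theorem~\ref{thm:main} is equivariant, so it applies to the associated bundles. It gives $\mathcal H^q_\m(\mathcal M(A))=\bigoplus_U\mathcal M(A^q_U)$, where $A^q_U$ is the diagram $\la\mapsto H^q(K_{\la,U}(A))$. The column $p=bs$ therefore consists of the modules in the statement with that value of $s$. Different columns share no irreducible representation, so the spectral sequence degenerates.

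To see that the filtration on the abutment splits over $S$, it is enough to check that $V\oo V^s_\la$ contains no $V^{s'}_\mu$ with $s'\neq s$. In the generic case the action of $\GL(F')$ forces $\mu=\la+e_j$, and then $s'=s$ because $b>0$. In the skew-symmetric case, add $(2n,\dots,1,0)$ to the highest weight of $V^s_\la$. The result is a strictly decreasing sequence with $0$ in position $2(n-s)+1$. Tensoring with $\bw^2F$ changes each entry by at most one, so it cannot move the zero by two or more positions.
\end{proof}

From now on $b$ is arbitrary. For a non-zero invariant ideal $I$ and a set $U$ with $1\notin U$, define
\[
\Omega_U(I)=\{\la\in\Lambda_U:\ z(\la,U)_n\geq0,\ \ z(\la,U)\notin I,\ \ z(\la,U\cup\{1\})\in I\}.
\]
This is the intersection of an upper set and a lower set, so it is convex.

\begin{corollary}\label{cor:S/I}
The complex $K_{\la,U}(S/I)$ is quasi-isomorphic to its subcomplex spanned by those $\sigma$ with $0\notin\sigma$ and $\la\in\Omega_{U^\sigma}(I)$. In particular, for $a\neq1$ we have
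\[
H^i_\m(S/I)\simeq\bigoplus_{\substack{1\notin U\\ \|U\|=i}}S_{\det}[\Omega_U(I)]\quad(b=0),\qquad
H^i_\m(S/I)\simeq\bigoplus_{\substack{1\notin U,\ s\\ \|U\|+bs=i}}B_s[\Omega_U(I)]\quad(b>0).
\]
\end{corollary}

\begin{proof}
Let $0\notin\sigma$, $z=z(\la,U^\sigma)$ and $z^+=z(\la,U^\sigma\cup\{1\})$. Suppose that $(S/I)_{z^+}\neq0$. Since $I\neq0$, the last entry of $z^+$ is finite, so it equals that of $z$. As $z\leq z^+$, we get $(S/I)_z\neq0$. Thus the components of the differential in direction $0$ are surjective, and their kernels form the stated subcomplex.
\end{proof}

\begin{proof}[Proof of the Theorem on Ext Modules]
By local duality, $\Ext^j_S(S/I,S)$ is the graded dual of $H^{mn-j}_\m(S/I)\oo\det V$. Under this duality the weight $\la$ becomes $\mu$, where $\mu_k=-m-\la_{n+1-k}$. To a set $U$ with $1\notin U$ and $|U|=l$, associate
\[
\tau_i=\#\{u\in U:u>t_{n-l+1-i}\}.
\]
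This is a bijection onto the sequences $\tau$ of the Introduction. It satisfies $n+1-t_{n-l+1-i}=\tau_i+i$ and $mn-\|U\|=j(\tau)$, and it takes $\Omega_U(I)$ to $W_\tau(I)$. If $m>n$ and $\la\in\Omega_U(I)\cap\Lambda^s$, then $\xi_t\geq0$ for all $t\notin U$, so $s\leq\tau_1$.

It remains to identify the dual modules. For $m=n$, multiplication in the dual of $S_{\det}\oo\det V$ is a Pieri system on $\cP$. So this dual is $S_{\det}$ by Corollary~\ref{cor:pieri}.

For $m>n>s$, apply Corollary~\ref{cor:S/I} to $I=I_{s+1}^{(d)}$. Here $z\in I$ if and only if $z_n\geq 0$ and $z_{s+1}+\cdots+z_n\geq d$ \cite{DEP}. Only sets with $|U|=s$ contribute, and in cohomological degree $s(m+n-s)$ the only term is $B_s[\Omega_U(I)]$ with $U=\{n-s+1,\dots,n\}$. As $d$ grows, the sets $\Omega_U(I)\cap\Lambda^s$ increase and exhaust $\Lambda^s$. Dualizing and taking the direct limit shows that the dual of $B_s\oo\det V$ is $H^{(m-s)(n-s)}_{I_{s+1}}(S)=D_s$.

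The description of generators and socles holds because multiplication is non-zero on every edge. The description of the induced maps follows from naturality in Theorems~\ref{thm:main} and~\ref{thm:nonsquare}.
\end{proof}

\begin{proof}[Proof of the Theorem on Splitting]
Let $I'=I:I_p^\infty$. For a partition $x$, the product $V_x\cdot I_p^d$ contains $V_{x+(d^p)}$. By Pieri's rule, all its components $V_y$ satisfy $y\geq x$ and $y_p+\cdots+y_n\geq d$. Hence, as in \cite[Lemma~2.3]{Rai}, a non-negative extended weight $z$ lies in $I'$ if and only if $(\infty^p,z_{p+1},\dots,z_n)\in I$.

It follows that $K_{\la,U}(S/I)\to K_{\la,U}(S/I')$ is an isomorphism when $|U|\geq p$. By Corollary~\ref{cor:S/I}, its target is exact when $|U|<p$. So $H^i_\m(S/I)\to H^i_\m(S/I')$ is the projection onto the summands with $|U|\geq p$. Now dualize.
\end{proof}

\begin{proof}[Proof of the Theorem on Socle Degrees]
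Suppose that $\xi_j<-b-1$ and $\la+e_j\in\Lambda$. If $b>0$ and $\la\in\Lambda^s$, then $\la+e_j\in\Lambda^s$. We claim that $K_{\la,U}(I/J)\to K_{\la+e_j,U}(I/J)$ is an isomorphism. If $j\in U^\sigma$, then $z(\la,U^\sigma)=z(\la+e_j,U^\sigma)$. Otherwise both weights have last entry at most $\xi_j+1<0$, and both summands vanish. This proves the claim, and shows that $\la$ does not occur in the socle.

So if $\la$ occurs in the socle, then for each $j$ either $\xi_j\geq-b-1$, or $j>1$ and $\la_{j-1}-\la_j<1$. If $a\neq1$, induction on $j$ gives $\la_j\geq-b-1-\rho_1=-N/n$. If $a=1$ it gives $\la_j\geq-1-\rho_1-(n-1)/2=-n$. Summing over $j$ finishes the proof.
\end{proof}

\section{Regularity of powers of ideals of symmetric minors}\label{sec:reg}

In this section $a=1$, $1\leq p<n$ and $d\geq n-1$. By \cite{Abe} (see also \cite[Section~4.2]{JMV}), we have $V_x\subseteq I_p^{(d)}$ if and only if $x_p+\cdots+x_n\geq d$, and $I_p^d=\bigcap_{j=1}^pI_j^{(d(p-j+1))}$. For a non-negative extended weight $z$ this means that
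\begin{equation}\label{eq:powers}
z\in I_p^d\iff\sum_i\min(z_i,d)\geq pd,\qquad z\in I_p^{(d)}\iff z_p+\cdots+z_n\geq d.
\end{equation}
Recall that $\reg(I)-1$ is the largest value of $i+r$ for which $H^i_\m(S/I)_r\neq0$.

\begin{lemma}\label{lem:upper}
Let $I$ be $I_p^d$ or $I_p^{(d)}$, let $1\notin U$, and let $\la\in\Omega_U(I)$. Put $l=|U|$ and $q=p-l$. Then $q\geq1$, with equality if $I=I_p^{(d)}$, and
\[
|\la|+\|U\|\leq pd-1+\tfrac12l(q-1).
\]
\end{lemma}

\begin{proof}
Write $z(\la,U)=(\infty^l,w_1,\dots,w_{n-l})$. The assertions on $q$ follow from (\ref{eq:powers}), as do the inequalities
\[
0\leq w_j\leq d-1,\qquad|w|\leq qd-1.
\]
Put $L=d-1-l/2$. Since $w_1=\la_1+l/2$, all entries of $\la$ are at most $L$. For $u\in U$ define
\[
k(u)=\#\{t\notin U:t<u\},\qquad g(u)=\la_u-L+\tfrac12(k(u)-q).
\]
We have $\|U\|=\binom{l+1}2+\sum_uk(u)$ and $|\la|=|w|+\sum_u(\la_u-\frac12k(u))$. Therefore
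\[
|\la|+\|U\|=|w|+ld+\tfrac12l(q-1)+\sum_{u\in U}g(u),
\]
and it suffices to show that $\sum_ug(u)\leq0$.

Assume the contrary. Choose $v\in U$ maximizing $g$, and put $k=k(v)$. Then $g(v)\geq\frac12$, so $k>q$ and $\la_v\geq L-\frac12(k-q-1)$. For each $u$ we have $2g(u)\leq k(u)-q$ and $2g(u)\leq2g(v)\leq k-q$. Summing gives $\sum_u\min(k(u),k)>ql$. Since $\la_{t_j}\geq\la_v$ for $j\leq k$, we obtain
\begin{align*}
2|w|&\geq2\sum_{j\leq k}\la_{t_j}+\sum_u\min(k(u),k)>2kL-k(k-q-1)+ql\\
&=2q(d-1)+(k-q)(2d-2-l-k)+k.
\end{align*}
Now $l\geq1$ and $d\geq n-1\geq l+k-1$, so $2d-2-l-k\geq k-3$. Moreover $(k-q)(k-3)+k\geq2q-1$: for $k\geq3$ the left side is at least $2k-3$, and for $k=2$ we have $q=1$. Hence $2|w|>2qd-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Theorem on Regularity]
If $V_\la$ occurs in $H^i_\m(S/I)$, then by Corollary~\ref{cor:S/I} we have $\la\in\Omega_U(I)$ for some $U$ with $1\notin U$ and $\|U\|=i$. Since $\frac12l(p-1-l)\leq(p-1)^2/8$ and regularity is an integer, Lemma~\ref{lem:upper} gives both upper bounds.

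For the lower bounds, let $q=2k+1\leq p$ and $l=p-q$, and take
\[
U=\{q+1,\dots,p\},\qquad\la=\big((d-1-l/2)^p,\ q-1,\ 0^{n-p-1}\big).
\]
Then $U$ is a base. The weight $\la$ is dominant because $d\geq p$, and it satisfies (\ref{eq:parity}) because $q$ is odd. We have
\[
z(\la,U)=(\infty^l,(d-1)^q,q-1,0^{n-p-1}).
\]
By (\ref{eq:powers}) this weight is not in $I_p^d$, while every strictly larger extended weight is. So $K_{\la,U}(S/I_p^d)$ is $\C$, placed in degree $\|U\|$. A direct calculation gives
\[
|\la|+\|U\|=pd-1+k(p-1-2k).
\]
Since $k(p-1-2k)=\frac18(p-1)^2-2\big(k-\frac{p-1}4\big)^2$, its maximum over $k$ is $\lfloor(p-1)^2/8\rfloor$. The same argument with $q=1$ applies to $I_p^{(d)}$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Consider generic $3\times3$ matrices and the ideal $I_2^d$ with $d\geq2$, as in \cite[Section~7]{Rai}. The only sequence with $j(\tau)=6$ is $\tau=(0,1)$. It gives
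\[
\Ext^6_S(S/I_2^d,S)\simeq S_{\det}[W],\qquad W=\{\mu:\ \mu_1\leq-3,\ \mu_1+\mu_3\geq-d-4\}.
\]
The set $W$ is finite, with largest element $(-3,-3,-3)$. So the module has finite length and a one-dimensional socle, and in particular it is indecomposable. The minimal elements of $W$ are $(-3-r,\,r-d-1,\,r-d-1)$ for $0\leq r\leq(d-2)/2$. The module is thus minimally generated by $\lfloor d/2\rfloor$ irreducible representations, lying in the distinct degrees $r-2d-5$.
\end{example}

\begin{example}
For symmetric $3\times3$ matrices, $I_2$ defines the Veronese surface. Only the base $U=\{2\}$ contributes to $H^2_\m(S/I_2^{(d)})$. The relevant map is
\[
(S/I_2^{(d)})_{(\infty,\,\la_1+1/2,\,\la_3)}\longrightarrow(S/I_2^{(d)})_{(\infty,\,\la_1+1/2,\,\la_2+1/2)}.
\]
Writing $\nu=2\la$, we find that $H^2_\m(S/I_2^{(d)})=\bigoplus S_\nu F$, summed over the partitions with
\[
\nu_1,\nu_2\text{ odd},\qquad\nu_3\text{ even},\qquad\nu_1+\nu_3\leq2d-3,\qquad\nu_1+\nu_2\geq2d-2.
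\]
For $d=2$ this is $S_{(1,1)}F$. For $d=3$ it is $S_{(3,1)}F\oplus S_{(3,3)}F$, generated by the first summand. Hence $\Ext^4_S(S/I_2^{(2)},S)\to\Ext^4_S(S/I_2^{(3)},S)$ is the zero map on a non-zero module. This is the cancellation observed in \cite[Section~2.4]{RW16}. For generic matrices the corresponding maps are injective by \cite{Rai}.
\end{example}

\begin{example}\label{ex:all}
Let $\Delta$ be any simplicial complex on $\{1,\dots,k\}$, and consider symmetric matrices of size $n=2k+1$. Let $U=\{2,4,\dots,2k\}$, and choose $\la\in\Lambda_U$ with $\la_n\geq0$. Put $c=z(\la,U)_{k+1}$. For $\sigma\subseteq\{1,\dots,k\}$, let $x^\sigma$ be obtained from $z(\la,U^\sigma)$ by replacing each infinite entry by $c$. Then $x^\sigma\leq z(\la,U^{\sigma'})$ if and only if $\sigma\subseteq\sigma'$, for $\sigma'\subseteq\{1,\dots,k\}$.

Let $I$ be generated by $V_{((c+1)^{k+1})}$ and the $V_{x^\sigma}$ with $\sigma\notin\Delta$. Then $\Delta_{\la,U}(I)=\Delta$. Therefore $\widetilde H^{\,i-\|U\|-1}(\Delta;\C)\oo V_\la$ is a direct summand of the representation $H^i_\m(S/I)$ for every $i$.
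\end{example}

\end{document}
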